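\documentclass[aps,prl,amsmath,amssymb,twocolumn]{revtex4-1}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\gin}{\gamma_{\mathrm{in}}}
\newcommand{\gout}{\gamma_{\mathrm{out}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\title{Optimal thermal amplification of quantum energy transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far blackbody radiation can amplify energy transport from a pumped atom to a sink. For $N$ two-level atoms receiving a power $P$, the stationary efficiency cannot exceed $1+Nn\hbar\omega_a\gamma_0/P$, where $\omega_a$ is the atomic frequency, $\gamma_0$ the spontaneous-emission rate and $n$ the thermal photon number. We construct free-space configurations which approach this value with $N$ replaced by $N-6$, at any nonzero temperature and pumping rate. The bound is thus asymptotically optimal. At the pumping and extraction rates of earlier numerical studies, whose best efficiency was about $4500\%$, a planar four-atom configuration reaches $8000\%$.
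\end{abstract}

\maketitle

\section{Introduction}
Noise can assist the transport of excitations through networks of two-level systems \cite{Mohseni,Plenio}. If the noise is thermal radiation, it also supplies energy. Leggio, Messina and Antezza found numerically that, once the collective dissipation induced by this radiation is included, the extra power reaching a sink can be three times the pumped one \cite{Leggio}. Doyeux \emph{et al.} raised this efficiency to $\chi=14$ in chains of up to seven atoms, and to $\chi\simeq45$ in a four-atom chain of lower transition frequency \cite{Doyeux}. The latter is the largest value known to us, as later work on nonreciprocal media \cite{DoyeuxPTI} concerns gains relative to reciprocal ones. These studies leave open how large $\chi$ can be, and how its maximum depends on temperature, pumping and number of atoms.

In this Letter we answer these questions analytically, within the model of Ref.~\cite{Leggio}. An energy balance gives a ceiling on $\chi$. Our main result is that $N$ atoms can reach the ceiling of $N-6$ atoms: an arbitrarily weak pump can switch from off to on the largest thermal flux that the system can absorb, up to the contribution of six atoms. We also solve a simpler configuration, which gives $\chi\simeq80$ at the rates used in Refs.~\cite{Leggio,Doyeux}.

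The mechanism has known ingredients. A close pair of atoms has a long-lived subradiant state \cite{Dicke,Ficek}. One stored excitation can control many others, as in single-photon transistors \cite{Chang}. Heat currents can be amplified by qubits \cite{Joulain} and controlled by a dark state \cite{Liu}. Interference can block excitons \cite{Lusk}, and frequency-selective decay of a doubly excited pair can populate its entangled states \cite{Vivas}. Here all these functions are obtained from the positions of identical atoms in free space, and are shown to give the optimal gain.

\section{Physical system}
The system consists of $N$ identical two-level atoms with parallel dipoles along $z$, in radiation at temperature $T_B$ with photon number $n=1/(e^{\hbar\omega_a/k_BT_B}-1)$. Atom $p$ is pumped and atom $e$ is connected to a sink. We measure energies in units of $\hbar\omega_a$, rates in units of $\gamma_0$ and lengths in units of $c/\omega_a$. In the rotating frame the master equation (ME) reads \cite{Leggio,Ficek}
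\begin{align}
\dot\rho={}&-\ii[H,\rho]+\gin D[\sigma_p^+]\rho+\gout D[\sigma_e^-]\rho\nonumber\\
&+(n+1)\sum_{ij}\gamma_{ij}\Big(\sigma_i^-\rho\sigma_j^+-\tfrac12\{\sigma_j^+\sigma_i^-,\rho\}\Big)\nonumber\\
&+n\sum_{ij}\gamma_{ij}\Big(\sigma_i^+\rho\sigma_j^--\tfrac12\{\sigma_j^-\sigma_i^+,\rho\}\Big),\label{ME}
\end{align}
with $H=\sum_{i\ne j}\Lambda_{ij}\sigma_i^+\sigma_j^-$ and $D[O]\rho=O\rho O^\dagger-\frac12\{O^\dagger O,\rho\}$. The coefficients are the free-space functions $\gamma(\mathbf r)$ and $\Lambda(\mathbf r)$ of the atomic separation. We need only the following properties. The matrix $\gamma_{ij}$ is positive semidefinite, $\gamma$ is continuous, $\gamma(0)=1$ and $\gamma(\mathbf r)<1$ elsewhere. At short distance
\begin{equation}\label{near}
\Lambda(\mathbf r)=\frac34\,\frac{r^2-3z^2}{r^5}+O(1/r).
\end{equation}

Let $\hat n_j=\sigma_j^+\sigma_j^-$ and $\mathcal N=\sum_j\hat n_j$. The pumped and extracted powers are $P=\gin\langle1-\hat n_p\rangle$ and $E=\gout\langle\hat n_e\rangle$. The efficiency is
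\begin{equation}
\chi=\frac{E-E_0}{P},
\end{equation}
where $E_0$ is the value of $E$ at $\gin=0$. All averages are stationary. Averaging $\rho$ over the rotations $e^{\ii\phi\mathcal N}$ changes none of these powers, so we take $[\rho,\mathcal N]=0$.

Since $H$ conserves $\mathcal N$, the condition $\mathrm d\langle\mathcal N\rangle/\mathrm dt=0$ gives
\begin{equation}\label{balance}
E=P+\langle Q\rangle,\quad Q=n(N-2\mathcal N)-\sum_{ij}\gamma_{ij}\sigma_i^+\sigma_j^-.
\end{equation}
Both $\mathcal N$ and the last sum are positive operators, so $Q\le Nn$. As $E_0\ge0$, every configuration obeys
\begin{equation}\label{ceiling}
\chi\le1+\frac{Nn}{P}.
\end{equation}
In particular, there is no amplification at $T_B=0$.

Approaching this elementary bound is demanding. With the pump on, nearly every atom must deliver to the sink all that it absorbs. With the pump off, almost nothing must arrive. We will prove that this is possible: \emph{for every $N\ge5$, $n>0$ and $\gin>0$, there is a sequence of atomic positions and extraction rates along which}
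\begin{equation}\label{main}
P\to\frac{\gin}{2},\quad E_0\to4n,\quad E-P\to(N-2)n,
\end{equation}
\emph{and therefore}
\begin{equation}\label{mainchi}
\chi\to1+\frac{(N-6)n}{P}=1+\frac{2(N-6)n}{\gin}.
\end{equation}

\section{Separation of timescales}
Our configurations contain very close atoms, whose fast dynamics we remove by adiabatic elimination \cite{Reiter,Kessler}. Only its stationary form is needed. Consider a generator
\begin{equation}\label{scales}
L=\lambda L_2+\sqrt\lambda\,L_1+L_0,
\end{equation}
where $L_2$ is a fixed Lindblad generator, while $L_1$ and $L_0$ converge as $\lambda\to\infty$. The time average $\PP$ of $e^{tL_2}$ projects on the kernel of $L_2$ along its range, and $L_2$ is invertible on that range. Suppose that $\PP L_1\PP=0$ for every $\lambda$. Then every limit point of stationary states satisfies
\begin{equation}\label{elim}
\rho=\PP\rho,\qquad\big(\PP L_0-\PP L_1L_2^{-1}L_1\big)\rho=0.
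\end{equation}
Indeed, let $\rho'=(1-\PP)\rho$. Applying $1-\PP$ to $L\rho=0$ gives first $\rho'=O(\lambda^{-1/2})$, and then $\sqrt\lambda\rho'=-L_2^{-1}L_1\PP\rho+O(\lambda^{-1/2})$. Applying $\PP$ gives $\sqrt\lambda\,\PP L_1\rho'+\PP L_0\rho=0$, and Eq.~\eqref{elim} follows.

By Eq.~\eqref{balance}, $E$ is the average of an operator which stays bounded even if $\gout\to\infty$. Its limit is thus determined by the limiting state.

\section{Transport in a planar configuration}
We begin with four atoms in the plane $z=0$, at the rates $\gin=10^{-3}$ and $\gout=100$ of Refs.~\cite{Leggio,Doyeux}. Atoms $p$ and $q$ are at $(\pm\epsilon/2,0)$, atom $a$ is at $(0,y)$ and atom $e$ is at $(0,y+R)$. The pair $\{p,q\}$ has the states $\ket{00}$, $\ket{11}$ and $\ket T,\ket S=(\ket{10}\pm\ket{01})/\sqrt2$, whose probabilities we call $\pi_k$.

Set $\lambda=\Lambda_{pq}$, choose $y$ such that $\sqrt2\Lambda_{pa}=\mu\sqrt\lambda$, and let $\epsilon\to0$ at fixed $\mu$ and $R$. Equation~\eqref{elim} applies with $L_2$ generated by the $p$--$q$ hopping and $L_1$ by the hopping between the pair and $a$. Its second term is the commutator with the usual second-order Hamiltonian, here $\mu^2\hat n_a(\ket{11}\bra{11}-\ket{00}\bra{00})$ up to shifts of the pair levels. No term connects $\ket{00}$ to $\ket{11}$, because $(\sigma_a^+)^2=0$. The projection $\PP$ removes the other couplings between the pair and $\{a,e\}$.

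The pair therefore performs a classical jump process, with rates $W_{kl}$ from $l$ to $k$ given by
\begin{equation}\label{pairrates}
\begin{aligned}
00\to T,\quad T\to11:&\quad2n+\gin/2,\\
T\to00,\quad11\to T:&\quad2(n+1),\\
00\to S,\quad S\to11:&\quad\gin/2.
\end{aligned}
\end{equation}
For $\gin=0$ these rates leave $\pi_S$ undetermined, but mirror symmetry fixes it. The combination $\sigma_p^--\sigma_q^-$ is an eigenmode of $\gamma_{ij}$ with eigenvalue $1-\gamma_{pq}>0$, and $\ket S\bra S$ commutes with $H$, with $\sigma_e^-$ and with the symmetric modes. Hence, at every $\epsilon$,
\begin{equation}\label{singlet}
n\pi_{00}+(n+1)\pi_{11}=(2n+1)\pi_S\qquad(\gin=0).
\end{equation}
With pumping one has instead $\pi_S=\pi_{00}$ in the limit, however small $\gin$ is.

We next let $\mu\to\infty$ and then $R\to0$, using Eq.~\eqref{elim} with $L_1=0$ each time. In the pair states $00$ and $11$, atom $a$ is detuned from $e$ and the two evolve independently. In the states $T$ and $S$ they form a resonant dimer with $\gamma_{ae}=1$, diagonal in its own eigenbasis. The symmetric state of this dimer is reached from below and left upwards at rate $2n$, with reverse rates $2(n+1)$. The sink acts at rate $\gout/2$ on each of the four downward transitions. When the pair jumps, a single excitation of $\{a,e\}$ is shared equally between the two states of the new basis.

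Let $A_k$, $B_k$ and $f_k$ be the averages of $\hat n_a$, $\hat n_e$ and $\hat n_a\hat n_e$ multiplied by $\ket k\bra k$. For $k=T,S$, let $c_k^\pm$ be the joint probabilities of $k$ and of the symmetric or antisymmetric dimer state, so that $A_k=B_k=(c_k^++c_k^-)/2+f_k$. Write $w_k=\sum_lW_{lk}$ and $\tilde A_k=\sum_lW_{kl}A_l$, and likewise for $B$ and $f$. At $n=1$ the stationary equations are, for $k=00,11$,
\begin{equation}\label{closed}
\begin{aligned}
(3+w_k)A_k&=\pi_k+\tilde A_k,\\
(103+w_k)B_k&=\pi_k+\tilde B_k,\\
(106+w_k)f_k&=A_k+B_k+\tilde f_k,
\end{aligned}
\end{equation}
and for $k=T,S$, with $I_k=(\tilde A_k+\tilde B_k)/2-\tilde f_k$,
\begin{equation}\label{open}
\begin{aligned}
(58+w_k)c_k^++2c_k^--52f_k&=2\pi_k+I_k,\\
(50+w_k)c_k^--50f_k&=I_k,\\
(104+w_k)f_k&=2c_k^++\tilde f_k.
\end{aligned}
\end{equation}

\begin{table}[t]
\caption{Solution of Eqs.~\eqref{pairrates}--\eqref{open}, normalised to $\pi_{00}=4$ and rounded to six decimals. It can be checked by substitution.}
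\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$k$&$\pi_k$&$A_k$ or $c_k^+$&$B_k$ or $c_k^-$&$f_k$\\\hline
\multicolumn{5}{c}{$\gin=0$}\\
$00$&4&0.843272&0.040156&0.008243\\
$11$&1&0.158311&0.010357&0.001564\\
$T$&2&0.081881&0.022907&0.001695\\
$S$&2&0.070128&0.001349&0.001349\\\hline
\multicolumn{5}{c}{$\gin=10^{-3}$}\\
$00$&4&0.843122&0.040156&0.008241\\
$11$&1.001250&0.158506&0.010370&0.001566\\
$T$&2.001&0.081919&0.022916&0.001696\\
$S$&4&0.140259&0.002702&0.002697
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} gives the solution. Using $E=100\sum_kB_k/\sum_k\pi_k$, we find $E_0=1.57432$, $E=1.62528$ and $P=6.363\cdot10^{-4}$, so that
\begin{equation}
\chi=80.1.
\end{equation}
For $\gin\to0$ the same equations give $\chi\simeq0.080/\gin$. Four atoms are thus enough to make $\chi$ unbounded.

The pump acts here by storing an excitation in $\ket S$, which keeps $a$ connected to the sink. Non-local dissipation is essential, since it makes $\ket S$ long-lived. This switch is however imperfect: the pump only moves $\pi_S$ from $2/9$ to about $4/11$, and the channel is also open in $T$.

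\section{Pump-controlled extraction: a four-atom gate}
We now build a switch without these defects. It consists of the atoms $e,b,p,q$, placed in the plane $z=0$ at $\epsilon$ times
\begin{equation}
(0,\tfrac12),\quad(0,-\tfrac12),\quad(1/\delta,0),\quad(1/\delta+\ell,0),
\end{equation}
respectively, with $\delta$ small. We set $\lambda=3/(4\epsilon^3)$ and $\gout=2\lambda$. By Eq.~\eqref{near}, the gate Hamiltonian is $\lambda H_G+O(\lambda^{1/3})$. In $H_G$ the $e$--$b$ coupling is $1$ and the $p$--$q$ coupling is $\Delta=\ell^{-3}$. Atom $j=p,q$, of abscissa $\epsilon x_j$, couples to both $e$ and $b$ with
\begin{equation}
u_j=(x_j^2+\tfrac14)^{-3/2}\equiv\sin\alpha_j.
\end{equation}
We fix $\ell$ by $\Delta=\cos(\alpha_p-\alpha_q)$. By continuity this has a solution in $[1,2]$, and $\ell=1+O(\delta^8)$. The combinations $u_\pm=(u_p\pm u_q)/\sqrt2$ then behave as $u_+\simeq\sqrt2\delta^3$ and $u_-\simeq3\delta^4/\sqrt2$. The fast generator is
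\begin{equation}
L_2\rho=-\ii(K\rho-\rho K^\dagger)+2\sigma_e^-\rho\sigma_e^+,\quad K=H_G-\ii\hat n_e.
\end{equation}

\emph{Dark states.} We label gate states by their excitations. An eigenvalue of $K$ is real exactly when its eigenvector is annihilated by $\sigma_e^-$, and otherwise has negative imaginary part. The ground state $\ket0$ is such a dark state, with $\omega_0=0$. Substitution shows that
\begin{equation}\label{psi}
\ket\psi\propto\cos\alpha_q\ket p-\cos\alpha_p\ket q-\sin(\alpha_p-\alpha_q)\ket b
\end{equation}
is another, with $\omega_\psi=-1$. After normalisation, $\ket\psi=\ket S+O(\delta^4)$.

There are no others for small $\delta$. At $\delta=0$, where $K=K_0$, the dimer $\{e,b\}$ is decoupled from the pair, and its excited eigenvalues are $(-\ii\pm\sqrt3)/2$ and $-\ii$. Only the eigenvectors $\varphi$ which continue $\ket T$ and $\ket{pq}$ remain to be examined.

For the first, the eigenvalue $\zeta$ is close to $1$. If $\varphi_e=0$, the difference of rows $e$ and $b$ of $K\varphi=\zeta\varphi$ gives $(1+\zeta)\varphi_b=0$. Row $e$ then requires $u_p\varphi_p+u_q\varphi_q=0$, which is impossible for $\varphi$ close to $\ket T$.

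For the second, set $\varphi_{pq}=1$. As $K-K_0=O(\delta^3)$, the components $eT,bT,eS,bS$ are $O(\delta^3)$, while $\varphi_{eb}$ and $\zeta$ arise at second order and are $O(\delta^6)$. The eigenvalue equation contains
\begin{equation}
\begin{aligned}
(\Delta-\ii-\zeta)\varphi_{eT}+\varphi_{bT}&=-u_+(1+\varphi_{eb}),\\
(\Delta-\zeta)\varphi_{bT}+\varphi_{eT}&=-u_+(1+\varphi_{eb}),\\
-(\Delta+\ii+\zeta)\varphi_{eS}+\varphi_{bS}&=u_-(1-\varphi_{eb}),\\
-(\Delta+\zeta)\varphi_{bS}+\varphi_{eS}&=u_-(1-\varphi_{eb}).
\end{aligned}
\end{equation}
The difference of the first two lines gives $\varphi_{eT}=O(\delta^9)$. The sum of the last two gives $\varphi_{eS}=2\ii u_-+O(\delta^9)$. Hence
\begin{equation}\label{selective}
\sigma_e^-\ket\varphi=2\ii u_-\ket S+O(\delta^6)\ne0.
\end{equation}
The doubly excited pair thus decays, and does so into the singlet.

\emph{Capture probability.} Under $L_2$ every state ends up in the span of $\ket0$ and $\ket\psi$, where coherences oscillate. Let $C=\lim_{t\to\infty}e^{tL_2^\dagger}(\ket\psi\bra\psi)$ be the operator giving the probability of ending in $\ket\psi$. It satisfies $0\le C\le1$, conserves the number of gate excitations, annihilates $\ket0$ and equals $\ket\psi\bra\psi$ on single excitations. In the presence of further atoms,
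\begin{equation}\label{proj}
\PP Z=\ket0\bra0\otimes\Tr_G[(1-C)Z]+\ket\psi\bra\psi\otimes\Tr_G[CZ].
\end{equation}
As $\delta\to0$,
\begin{equation}\label{capture}
(1-C)\ket{pq},\ (1-C)\ket{eS},\ (1-C)\ket{bS}\to0.
\end{equation}
For $\ket{pq}$, note that $\varphi\to\ket{pq}$ and that the first jump from $\varphi$ surely leads to the state \eqref{selective}, whose direction tends to $\ket S$. The other two states relax to $\ket S$ at $\delta=0$. For small $\delta$ they are therefore close to $\ket\psi$ after a long fixed time, and the population of $\ket\psi$ never decreases.

\emph{Coupling to an external atom.} Place an atom $a$ at $r\mathbf m+\epsilon\xi\hat{\mathbf x}$, where $\mathbf m=(-\sqrt{2/3},0,1/\sqrt3)$ is a nodal direction of the leading term of Eq.~\eqref{near}. Expanding around it,
\begin{equation}
\Lambda_{aj}=\sqrt{3/2}\,\epsilon r^{-4}(x_j-\xi)+O(\epsilon^2r^{-5}+r^{-1}).
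\end{equation}
Choose $r$ such that $\sqrt{3/2}\,\epsilon r^{-4}=\delta\mu\sqrt\lambda$, with $\mu$ fixed. Then $r\propto\lambda^{-5/24}$, and $\Lambda_{aj}=\sqrt\lambda\,[\mu v_j+o(1)]$ with
\begin{equation}
v_e=v_b\equiv v,\quad v_p=1+v,\quad v_q=1+\delta\ell+v,
\end{equation}
where $v=-\delta\xi$. We tune $\xi$ so that $u_pv_q+u_qv_p=\Delta v$, which gives $v\simeq2\delta^3$. Finally, we displace $q$ by replacing $\ell$ with $\ell+\eta/\sqrt\lambda$. Further atoms may be attached to $a$ at fixed relative positions. Together with $a$ they form the \emph{antenna}.

The ME now has the form \eqref{scales}. We put in $L_1$ all corrections to $\lambda H_G$ and all gate--antenna hopping. Their diagonal elements in $\ket0$ and $\ket\psi$ are numbers, so $\PP L_1\PP=0$. In the limit, $L_1=-\ii[V,\cdot\,]$ with
\begin{equation}
V=\mu(\sigma_a^+G+\sigma_a^-G^\dagger)+\eta H_G',
\end{equation}
where $G=\sum_jv_j\sigma_j^-$ and $H_G'=\partial H_G/\partial\ell$.

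To evaluate Eq.~\eqref{elim}, take $\rho=\ket k\bra k\otimes X$ with $k=0,\psi$, and define $Y_k=(K-\omega_k)^{-1}(1-\ket k\bra k)V\ket k$. The inverse is taken on the complement of $\ket k$. Then $L_2^{-1}L_1\rho=Y_kX\bra k+\mathrm{h.c.}$ Let $-\PP L_1$ act on this expression. The terms with $V$ twice on the same side produce $H_k=-\bra kVY_k$. The others add up to $\ii\PP(KZ-ZK^\dagger)$, with $Z=Y_kXY_k^\dagger$. Since $\PP L_2=0$, we obtain
\begin{align}
-\PP L_1L_2^{-1}L_1\rho={}&-\ii\ket k\bra k\otimes(H_kX-XH_k^\dagger)\nonumber\\
&+2\PP\big(\sigma_e^-Y_kXY_k^\dagger\sigma_e^+\big),\label{second}
\end{align}
with $H_k-H_k^\dagger=-2\ii Y_k^\dagger\hat n_eY_k$. All dissipation is thus fixed by $\sigma_e^-Y_k$, to which three vectors can contribute.

(i) In $\ket0$, $Y_0=\mu\ket{y_0}\sigma_a^-$ with $K\ket{y_0}=G^\dagger\ket0$. By our choice of $\xi$, the solution is $\ket{y_0}=(v_q\ket p+v_p\ket q)/\Delta$. It has no component on $e$, so \emph{the gate in $\ket0$ extracts nothing from $a$}.

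(ii) In $\ket\psi$, an excitation of $a$ produces $\ket{y_1}=(K+1)^{-1}G^\dagger\ket\psi$, where
\begin{equation}
G^\dagger\ket\psi=v(\ket{eS}+\ket{bS})+\frac{\delta\ell}{\sqrt2}\ket{pq}+O(\delta^4).
\end{equation}
On two excitations $K_0+1$ is invertible, so replacing $K$ by $K_0$ changes $\ket{y_1}$ by $O(\delta^4)$. On the span of $\ket{eS}$ and $\ket{bS}$, $K_0+1=\left(\begin{smallmatrix}-\ii&1\\1&0\end{smallmatrix}\right)$. It follows that $\sigma_e^-\ket{y_1}=v\ket S+O(\delta^4)$. Thus \emph{the gate in $\ket\psi$ is a sink for $a$}, of rate $\Gamma=2\mu^2\|\sigma_e^-y_1\|^2>0$. Each extraction resets the gate to $\ket0$ with a probability $\beta=O(\delta^2)$, independent of $\mu$.

(iii) The displacement of $q$ produces $\ket{y_2}$, with $(K+1)\ket{y_2}=(H_G'-h')\ket\psi$ and $h'=\bra\psi H_G'\ket\psi\simeq3$. The $e$ and $b$ components of $H_G'\ket\psi$ are equal, so the difference of these two rows gives $\langle e|y_2\rangle=\ii h'\psi_b\neq0$. Hence $\ket\psi$ leaks to $\ket0$ at the rate $\kappa=2(\eta h'\psi_b)^2$, which $\eta$ can set to any positive value.

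The last part of $Y_\psi$, proportional to $\ket0\sigma_a^+$, only shifts the frequency of $a$. Contributions (ii) and (iii) do not interfere, because they have different numbers of gate excitations. For the same reason $\PP$ removes the non-local dissipation between gate and antenna.

Inside the gate $\gamma_{ij}\to1$, so the bath acts through $J^\pm=\sum_{j\in\mathrm{gate}}\sigma_j^\pm$. By Eq.~\eqref{proj}, the rates for $0\to\psi$ and $\psi\to0$, apart from the resets in (ii), are
\begin{align}
k_\uparrow={}&n|\bra0J^-\ket\psi|^2+\gin\psi_p^2,\\
k_\downarrow={}&\kappa+(n+1)|\bra0J^-\ket\psi|^2+n\bra\psi J^-(1-C)J^+\ket\psi\nonumber\\
&+\gin\bra\psi\sigma_p^-(1-C)\sigma_p^+\ket\psi.
\end{align}
Now $J^-\ket S=0$, $J^+\ket S=\ket{eS}+\ket{bS}$ and $\sigma_p^+\ket S=-\ket{pq}/\sqrt2$. Equation~\eqref{capture} therefore gives, as $\delta\to0$ at fixed $\kappa$,
\begin{equation}\label{rates}
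k_\uparrow\to\gin/2,\qquad k_\downarrow\to\kappa,\qquad\beta\to0.
\end{equation}
The pump opens the gate, and neither the pump nor the bath closes it.

\section{Transport of excitations from an antenna}
We give the antenna the remaining $M=N-4$ atoms, and arrange them so that a sink on $a$ can empty it completely.

\emph{A chain without dark states.} For points $s_j$ on a line, with $s_a=0$, let $h=\sum_{i\ne j}|s_i-s_j|^{-3}\sigma_i^+\sigma_j^-$ and $K_A=h-\ii\hat n_a$. For every $M$ the points can be chosen such that (a) $K_A$ has no real eigenvalue in any excited sector, and (b) $(K_A^{-1}\mathbf 1)_a\ne0$, where $\mathbf 1$ is the single-excitation vector with all entries equal to one.

This is clear for $M=1$. Suppose it holds for $M$ atoms, and add one at distance $R\to\infty$, with couplings $R^{-3}[\mathbf 1+o(1)]$. Let $g=\mathbf 1^TK_A^{-1}\mathbf 1$. Taking the expectation of $K_A$ in $K_A^{-1}\mathbf 1$ gives $\mathrm{Im}\,g=|(K_A^{-1}\mathbf 1)_a|^2>0$. All excited eigenvalues stay off the real axis by continuity, except possibly the one where only the new atom is excited. This one equals $-R^{-6}[g+o(1)]$, so (a) holds. Eliminating the new atom from the linear system in (b) gives $R^3[K_A^{-1}\mathbf 1/g+o(1)]$ on the old atoms, so (b) holds too.

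We place the antenna atoms at the positions $(3/4\mu^2)^{1/3}s_j\hat{\mathbf x}$ relative to $a$. Their Hamiltonian is then $\mu^2[h+o(1)]$ for large $\mu$.

\emph{Stationary fluxes.} By the previous section, any limiting state for $\lambda\to\infty$ has the form $\ket0\bra0\otimes X_0+\ket\psi\bra\psi\otimes X_\psi$, with
\begin{align}
0&=\mathcal L_0X_0+\mathcal J,\label{X0}\\
0&=\mathcal L_\psi X_\psi+\Gamma D[\sigma_a^-]X_\psi-\mathcal J,\label{X1}\\
\mathcal J&=k_\downarrow X_\psi-k_\uparrow X_0+\beta\Gamma\sigma_a^-X_\psi\sigma_a^+.\nonumber
\end{align}
Here $\mathcal L_k$ generates the dynamics of the antenna alone in the bath, with a real frequency shift of $a$ proportional to $\mu^2$.

Let $\pi_k=\Tr X_k$, and let $\Phi=\Gamma\,\Tr(\hat n_aX_\psi)$ be the flux leaving the antenna. Denote by $Q_A$ the operator $Q$ of Eq.~\eqref{balance} for the antenna, so that $Q_A\le Mn$ and $\|Q_A\|\le Mn+M^2$. We take the trace of Eq.~\eqref{X0}, then the balance of antenna excitations in the sum of Eqs.~\eqref{X0} and \eqref{X1}, and then that in Eq.~\eqref{X1} alone. This gives
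\begin{gather}
k_\uparrow\pi_0=k_\downarrow\pi_\psi+\beta\Phi,\label{b1}\\
\Phi=\Tr\,Q_A(X_0+X_\psi)\le Mn,\label{b2}\\
\Phi\le Mn\pi_\psi+Mk_\uparrow\pi_0.\label{b3}
\end{gather}
Moreover $P=\gin(1-\psi_p^2\pi_\psi)$, and Eq.~\eqref{balance} becomes
\begin{equation}\label{total}
E-P=\Phi+4n\pi_0+\big(2n-|\bra0J^-\ket\psi|^2\big)\pi_\psi.
\end{equation}
Below, $o(1)$ refers to $\delta\to0$ at fixed $\kappa$, and is uniform in $\mu$.

Without pumping, Eq.~\eqref{rates} gives $k_\uparrow=o(1)$. Then $\pi_\psi\le k_\uparrow/\kappa=o(1)$ by Eq.~\eqref{b1}, and $\Phi=o(1)$ by Eq.~\eqref{b3}. Therefore $E_0=4n+o(1)$.

With pumping, Eqs.~\eqref{b1} and \eqref{b2} give
\begin{equation}\label{pi0}
\pi_0\le\frac{k_\downarrow+\beta Mn}{k_\uparrow}=\frac{2\kappa}{\gin}+o(1).
\end{equation}
Now divide Eq.~\eqref{X1} by $\mu^2$ and let $\mu\to\infty$ at fixed $\delta$. Any limit point $X$ of $X_\psi$ satisfies
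\begin{equation}\label{drain}
-\ii(\tilde KX-X\tilde K^\dagger)+(1-\beta)\tilde\Gamma\sigma_a^-X\sigma_a^+=0,
\end{equation}
where $\tilde\Gamma=\Gamma/\mu^2>0$ and $\tilde K=h+(\nu-\ii\tilde\Gamma/2)\hat n_a$ for some real $\nu$. An eigenvector of $\tilde K$ with real eigenvalue is annihilated by $\hat n_a$, and is therefore also one of $K_A$. By (a), all excited eigenvalues of $\tilde K$ have negative imaginary part, so $X\mapsto\tilde KX-X\tilde K^\dagger$ is invertible in each excited sector. In the highest sector where $X$ is nonzero the last term of Eq.~\eqref{drain} is absent. That sector must then be the ground state, in which $Q_A=Mn$.

In this limit Eq.~\eqref{b2} yields $|\Phi-Mn\pi_\psi|\le(Mn+M^2)\pi_0$. Together with Eqs.~\eqref{total} and \eqref{pi0}, this gives
\begin{equation}
\begin{aligned}
E-P&=(M+2)n+O(\kappa)+o(1),\\
P&=\gin/2+O(\kappa)+o(1).
\end{aligned}
\end{equation}
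Given any accuracy, we choose $\kappa$ small, then $\delta$ small, then $\mu$ large and finally $\lambda$ large. The same finite configuration serves with and without pumping. Since $M+2=N-2$, this proves Eqs.~\eqref{main} and \eqref{mainchi}.

For example, at $n=1$ and $\gin=10^{-3}$, seven atoms approach $\chi=2001$, and each further atom adds $2000$. The six missing atoms have a simple origin. The four gate atoms feed the sink even without pumping, and the two which hold the singlet stop absorbing when the gate opens.

\section{Conclusions}
At a given pumped power, the largest efficiency of $N$ atoms in blackbody radiation lies between $1+(N-6)n\hbar\omega_a\gamma_0/P$ and $1+Nn\hbar\omega_a\gamma_0/P$. The optimal amplification is therefore linear in the number of atoms and in the thermal photon number, and inversely proportional to the pumped power, with a prefactor which is exact for large $N$. The energy comes from the bath, while the pump only maintains an excitation protected by non-local dissipation.

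These results concern the ME \eqref{ME}, whose validity for a given configuration requires a dipole weak enough that all couplings and rates are small compared with $\omega_a$ and $k_BT_B/\hbar$. The optimal configurations use a fast sink and finely tuned, deeply subwavelength distances, and we have not estimated their tolerances. The planar configuration keeps the standard rates and needs only mirror symmetry and well-separated distances. The exact optimum at small $N$, and the optimum under a constraint on $\gout$ or on the interatomic distances, remain open.

\end{document}
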